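# The Picard stack of an algebraic stack without Artin's criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Picard stack of a proper, flat and finitely presented algebraic stack is algebraic and quasi-separated by writing down smooth charts. Each chart is cut out by one equation in a scheme built from bilinear forms. The proof uses no representability criterion, no Artin approximation and no obstruction theory for invertible sheaves. An appendix proves the cohomological lemma that we need.

**Contents.** 1. Introduction. 2. The Picard stack and marked invertible sheaves. 3. Representability. Appendix A. Cohomology and base change.

## 1. Introduction

Let $\mathcal X$ be an algebraic stack over a scheme $S$. The invertible sheaves on $\mathcal X\times_S U$, for variable $U$, form the *Picard stack* $\mathcal Pic(\mathcal X/S)$. This article gives a new proof of the following known theorem.

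**Theorem 1.1.** *Let $S$ be a scheme and $\mathcal X$ an algebraic stack that is proper, flat and of finite presentation over $S$. Then $\mathcal Pic(\mathcal X/S)$ is an algebraic stack, locally of finite presentation over $S$. Its diagonal is affine and of finite presentation. In particular it is quasi-separated.*

This contains the representability theorem [Br09, 1.1] of Brochard's paper. It also contains the quasi-separation theorem [Br09, 1.2], without the hypothesis of cohomological flatness. Finite presentation is implicit in [Br09, 1.1], whose proof begins by descending $\mathcal X$ to a ring of finite type over $\mathbb Z$, and it cannot be omitted (Remark 3.3.1). The results of [Br09] on the neutral component are not treated here.

For algebraic spaces the theorem goes back to Artin [Ar69, Ar74]. For stacks, Aoki [Ao, 5.1] deduced algebraicity from his theorem on Hom stacks. Brochard [Br09] verified Artin's criterion directly, and later proved quasi-separation in general [Br12]. The statement above also follows from the algebraicity of the stack of coherent sheaves ([Li, 2.1], [Ha17, 8.1]). The shortest route we know combines Hall's form of the criterion [Ha17, Theorem A] with his results on Ext functors [Ha14].

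In all these proofs the charts come from a general criterion. The criterion rests on Artin approximation, on the algebraization of versal deformations, and on openness of versality. We keep the geometric facts used to check its hypotheses, chiefly the finiteness and existence theorems for coherent sheaves. We replace the criterion itself by the Artin–Rees lemma and one tangent space computation.

The idea is as follows. For a coherent sheaf $E$, the invertible sheaves $L$ equipped with a pair $x$ of surjections $E\to L$, $E\to L^{-1}$ form a scheme $M_E$. It need not be smooth over the Picard stack. However, there is a surjection $E'\to E$ such that points of $M_E$ always lift to $M_{E'}$ along small extensions. Our chart is defined, locally on $M_{E'}\times\mathbb A^r$, by an equation
$$x=v_0+t_1v_1+\dots+t_rv_r$$
whose right-hand side factors through $E$. A solution therefore lies over $M_E$, so it lifts to $M_{E'}$. A linear correction then makes the lift a solution again.

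Several ingredients are borrowed. Rigidifying a sheaf by a surjection from a fixed sheaf is Grothendieck's method in the projective case (see [LMB, 4.6.2.1]), and our equations for $M_E$ are those of the Segre embedding. The gluing argument in 3.1.1 is Schlessinger's. The use of Artin–Rees as approximation for linear equations is classical. Proposition A.1, its proof, and its application to the diagonal are due to Hall [Ha14], with analytic predecessors due to Flenner. We have not found the construction of §3.2 in the literature.

### Conventions

We follow [LMB] and use the lisse-étale site. The Picard stack is a stack by faithfully flat descent [LMB, 13.5], and its formation commutes with base change. We quote the following results.

* **(L)** A proper, flat, finitely presented stack over a ring descends, with these properties, to a subring of finite type over $\mathbb Z$. If $\mathcal X$ is finitely presented over $\Lambda$, an invertible sheaf on $\mathcal X\otimes_\Lambda B$ is defined over a finitely generated $\Lambda$-subalgebra of $B$ ([LMB, 4.18], [Ol06, 2.2]).
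* **(C)** On a noetherian stack, a quasi-coherent sheaf is the filtered union of its coherent subsheaves [LMB, 15.4].
* **(F)** On a stack proper over a noetherian ring, coherent sheaves have finitely generated cohomology modules ([Fa], [Ol05, 1.2]).
* **(G)** If $\mathcal Y$ is proper over a complete noetherian local ring $(R,\mathfrak m)$, then $\mathrm{Coh}(\mathcal Y)\to\varprojlim\mathrm{Coh}(\mathcal Y\otimes R/\mathfrak m^n)$ is an equivalence [Ol05, 1.4].
* **(S)** Let $k$ be a field that is a quotient of a noetherian ring $\Lambda$. Let $D$ be a functor on artinian local $\Lambda$-algebras with residue field $k$, with $D(k)$ a point. Suppose that, for $A''\to A$ surjective, the map $D(A'\times_AA'')\to D(A')\times_{D(A)}D(A'')$ is surjective, and bijective if $A=k$. Suppose that $\dim_k D(k[\varepsilon])<\infty$. Then there are a complete noetherian local $\Lambda$-algebra $R$ with residue field $k$ and an element of $\varprojlim D(R/\mathfrak m_R^n)$ such that $\mathrm{Hom}(R,A)\to D(A)$ is surjective for all $A$ and bijective for $A=k[\varepsilon]$ [Sch, 2.11].

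Until §3.3, and in the appendix, $S=\operatorname{Spec}\Lambda$ with $\Lambda$ of finite type over $\mathbb Z$, and $\mathcal X$ is proper and flat over $S$. Rings are $\Lambda$-algebras, and $\mathcal P=\mathcal Pic(\mathcal X/S)$.

We view quasi-coherent sheaves on $\mathcal X_B$ as quasi-coherent $\mathcal O_{\mathcal X}\otimes B$-modules on $\mathcal X$. Unless otherwise indicated, Hom and Ext of sheaves are taken over $\mathcal O_{\mathcal X}$. For an invertible sheaf $L$ we put $L^\pm=L\oplus L^{-1}$.

A *small extension* is a surjection $A\to\bar A$ of finite local rings whose kernel is killed by $\mathfrak m_A$. Closed points of schemes of finite type over $\Lambda$ have finite residue fields. Hence a morphism of such schemes is smooth as soon as it has the lifting property for small extensions [EGA, 17.14.2].

## 2. The Picard stack and marked invertible sheaves

### 2.1. Homomorphisms and the diagonal

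A *cover* of a coherent sheaf $E$ on $\mathcal X$ is a surjection $E'\to E$ with $E'$ coherent. Given a cover, we regard $\mathrm{Hom}(E,F)$ as a subgroup of $\mathrm{Hom}(E',F)$.

**Lemma 2.1.1.** *Let $G\to G''$ be a surjection of quasi-coherent sheaves on $\mathcal X$. Any map $E\to G''$ with $E$ coherent lifts to $G$ on some cover of $E$.*

*Proof.* The projection $G\times_{G''}E\to E$ is surjective. By (C), it remains so on some coherent subsheaf. ∎

**Proposition 2.1.2.** *Let $B$ be of finite type, $E$ coherent on $\mathcal X$, and $F$ locally free of finite rank on $\mathcal X_B$.*

*(i) The functor $B'\mapsto\mathrm{Hom}(E,F\otimes_BB')$ is represented by an affine $B$-scheme of finite type, written $\underline{\mathrm{Hom}}(E,F)$.*

*(ii) There is a cover $E'\to E$ such that $\mathrm{Ext}^1(E,F\otimes_BN)\to\mathrm{Ext}^1(E',F\otimes_BN)$ is zero for every finitely generated $B$-module $N$.*

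*Proof.* By Proposition A.1 there is a complex $Q$ of finitely generated free $B$-modules, in degrees $\le0$, such that
$$\mathrm{Ext}^i(E,F\otimes_BN)=H^i\mathrm{Hom}_B(Q,N)\tag{1}$$
naturally in the finitely generated module $N$.

For $i=0$ both sides commute with filtered colimits, so (1) holds for all $N$. Thus $\operatorname{Spec}\operatorname{Sym}H^0(Q)$ represents the functor in (i).

For (ii), put $N_0=\operatorname{coker}(Q^{-2}\to Q^{-1})$. Then (1) gives a natural surjection $\mathrm{Hom}_B(N_0,N)\to\mathrm{Ext}^1(E,F\otimes_BN)$. So every class is a pushout of one extension
$$0\to F\otimes_BN_0\to G\to E\to0 .$$
The sheaf $G$ is quasi-coherent. By 2.1.1 this extension splits on some cover of $E$, and then so do all its pushouts. ∎

**Corollary 2.1.3.** *The diagonal of $\mathcal P$ is affine and of finite presentation.*

*Proof.* By (L) it suffices to consider invertible sheaves $L,L'$ on $\mathcal X_B$ with $B$ of finite type. Then $\underline{\mathrm{Isom}}(L,L')$ is the closed subscheme of
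$$\underline{\mathrm{Hom}}(\mathcal O,L^{-1}\otimes L')\times_B\underline{\mathrm{Hom}}(\mathcal O,L\otimes L'^{-1})$$
where the product of the two sections is $1$. ∎

### 2.2. Markings

**Definition 2.2.1.** Let $E$ be coherent on $\mathcal X$ and $L$ invertible on $\mathcal X_B$. An *$E$-marking* of $L$ is an element $x=(\varphi,\psi)$ of $\mathrm{Hom}(E,L^\pm)$ such that $\varphi:E_B\to L$ and $\psi:E_B\to L^{-1}$ are both surjective. We write $M_E(B)$ for the set of isomorphism classes of pairs $(L,x)$.

An isomorphism between two such pairs is unique if it exists. Forgetting $x$ therefore defines a morphism $M_E\to\mathcal P$. Its fibre over $L$ is the subfunctor of markings in $\underline{\mathrm{Hom}}(E,L^\pm)$. This subfunctor is open: since $\mathcal X$ is proper, the support of a coherent cokernel has closed image in the base.

**Proposition 2.2.2.** *The functor $M_E$ is a quasi-affine scheme of finite type over $\Lambda$.*

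*Proof.* A marking gives a surjection $\beta=\varphi\otimes\psi:E_B\otimes E_B\to\mathcal O_{\mathcal X_B}$ satisfying
$$\beta(a,c)\,\beta(b,d)=\beta(a,d)\,\beta(b,c).\tag{2}$$
The left and right kernels of $\beta$ are $\ker\varphi$ and $\ker\psi$.

Conversely, let $\beta$ be a surjection satisfying (2). Let $L$ and $L'$ be the quotients of $E_B$ by its left and right kernels. Locally there are sections $e,f$ with $\beta(e,f)=1$, and then $\beta(a,c)=\beta(a,f)\beta(e,c)$. Hence $\beta(-,f)$ trivializes $L$, $\beta(e,-)$ trivializes $L'$, and $\beta$ identifies $L'$ with $L^{-1}$. The two constructions are mutually inverse.

By 2.1.2(i), bilinear forms are represented by $\underline{\mathrm{Hom}}(E^{\otimes2},\mathcal O)$. Condition (2) is closed, being the vanishing of a point of $\underline{\mathrm{Hom}}(E^{\otimes4},\mathcal O)$. Surjectivity is open. ∎

**Lemma 2.2.3.** *Every coherent $E$ has a cover $E'$ with the following property. If $A\to\bar A$ is a small extension and $L$ is invertible on $\mathcal X_A$, then every $E$-marking of $L\otimes_A\bar A$ lifts to an element of $\mathrm{Hom}(E',L^\pm)$.*

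*Proof.* Let $\operatorname{Spec}B$ be the disjoint union of finitely many affine opens covering $M_E$, and let $L_B$ be the universal sheaf. Take the cover given by 2.1.2(ii) for $F=L_B^\pm$.

Let $I$ be the kernel of $A\to\bar A$ and $\kappa$ the residue field. Since $L\otimes\kappa$ has an $E$-marking, it is induced from $L_B$ by a map $B\to\kappa$. We obtain an exact sequence
$$0\to L_B^\pm\otimes_BI\to L^\pm\to L^\pm\otimes_A\bar A\to0 .$$
The image of the marking in $\mathrm{Ext}^1(E,L_B^\pm\otimes_BI)$ vanishes on $E'$, so the marking lifts on $E'$. ∎

## 3. Representability

In §3.1 and §3.2 we fix a field $k$ that is a quotient of $\Lambda$, an invertible sheaf $L_0$ on $\mathcal X_k$, and a basis $a_1,\dots,a_r$ of $H=H^0(\mathcal X_k,\mathcal O)$. For $a\in H$ and a map $x=(\varphi,\psi)$ to $L_0^\pm$, put $a\cdot x=(a\varphi,-a\psi)$. The automorphism $1+\varepsilon a$ of $L_0[\varepsilon]=L_0\otimes_kk[\varepsilon]$ then sends $x$ to $x+\varepsilon\,a\cdot x$.

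### 3.1. Deformations of invertible sheaves

If $A$ is a ring with a map to $k$, a *deformation* over $A$ is an invertible sheaf $L$ on $\mathcal X_A$ with an isomorphism $L\otimes_Ak\simeq L_0$.

**Lemma 3.1.1.** *There are a complete noetherian local ring $R$ with residue field $k$ and a deformation $L_R$ over $R$ such that:*

*(a) every deformation over an artinian local ring $A$ with residue field $k$ is induced by some map $R\to A$;*

*(b) a map $R\to k[\varepsilon]$ that induces the trivial deformation factors through $k$.*

*Proof.* We apply (S) to the functor of isomorphism classes of deformations. Its tangent space is $H^1(\mathcal X_k,1+\varepsilon\mathcal O)=H^1(\mathcal X_k,\mathcal O)$, which is finite-dimensional by (F).

Let $A''\to A$ be surjective. Since $\mathcal X$ is flat,
$$\mathcal O_{\mathcal X}\otimes(A'\times_AA'')=(\mathcal O_{\mathcal X}\otimes A')\times_{\mathcal O_{\mathcal X}\otimes A}(\mathcal O_{\mathcal X}\otimes A'').$$
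Let $L',L''$ be deformations over $A',A''$ whose restrictions to $A$ are identified with $L$. The image in $L$ of a local generator of $L'$ lifts locally to a generator of $L''$. So $L'\times_LL''$ is a deformation over $A'\times_AA''$ inducing $L'$ and $L''$. Every deformation over $A'\times_AA''$ is the fibre product of its restrictions, and when $A=k$ the identifications are prescribed. The hypotheses of (S) follow.

We obtain $R$ and a compatible system of deformations $L_n$ over $R/\mathfrak m_R^n$. By (G), the systems $(L_n)$ and $(L_n^{-1})$ come from coherent sheaves on $\mathcal X_R$ whose tensor product is trivial. The first is therefore invertible, and is the required $L_R$. ∎

In the next statement it is essential that $E$ does not depend on $C$.

**Proposition 3.1.2.** *There are a coherent sheaf $E$ and an $E$-marking $x_0$ of $L_0$ with the following property. For every ring $C$ of finite type with a map $C\to k$, and every deformation $L$ over $C$, there exist $v_0,\dots,v_r\in\mathrm{Hom}(E,L^\pm)$ such that:*

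*(i) over $k$, the element $v_0$ reduces to $x_0$, and $v_i$ reduces to $a_i\cdot x_0$ for $i\ge1$;*

*(ii) if $g:C\to k[\varepsilon]$ lifts $C\to k$, then any isomorphism of deformations $g^*L\simeq L_0[\varepsilon]$ sends $g^*v_0$ to $x_0+\varepsilon\,a\cdot x_0$ for some $a\in H$.*

*Proof.* Start with $E=L_0^\pm$, viewed as a coherent sheaf on $\mathcal X$, and $x_0=\mathrm{id}$. The map $L_R^\pm\to L_0^\pm$ is surjective. By 2.1.1, after replacing $E$ by a cover, the maps $x_0,a_1\cdot x_0,\dots,a_r\cdot x_0$ lift to $w_0,\dots,w_r\in\mathrm{Hom}(E,L_R^\pm)$. This fixes $E$ and $x_0$.

Now let $C$ and $L$ be given, and put $\mathfrak m=\ker(C\to k)$. By (1) there is a linear map $\alpha:C^p\to C^q$ with $\mathrm{Hom}(E,L^\pm\otimes_CN)=\ker(\alpha\otimes N)$. By Artin–Rees there is $n\ge2$ with
$$\alpha(C^p)\cap\mathfrak m^nC^q\subset\alpha(\mathfrak m^2C^p).$$
Hence every element of $\mathrm{Hom}(E,L^\pm\otimes C/\mathfrak m^n)$ agrees modulo $\mathfrak m^2$ with an element of $\mathrm{Hom}(E,L^\pm)$.

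By 3.1.1(a), choose $\rho:R\to C/\mathfrak m^n$ and an isomorphism of deformations $\rho^*L_R\simeq L\otimes C/\mathfrak m^n$. Choose $v_i$ congruent to $\rho^*w_i$ modulo $\mathfrak m^2$. Then (i) holds.

In (ii), $g$ kills $\mathfrak m^2$, and $g\rho$ induces the trivial deformation. By 3.1.1(b), $g\rho$ factors through $k$. So there is an isomorphism of deformations $g^*L\simeq L_0[\varepsilon]$ sending $g^*v_0$ to $x_0$. Any other differs from it by an automorphism $1+\varepsilon a$. ∎

### 3.2. Construction of a chart

**Proposition 3.2.1.** *There are a scheme $T$ of finite type over $\Lambda$ and a smooth morphism $T\to\mathcal P$ sending some $k$-point of $T$ to $L_0$.*

*Proof.*

• *The equation.* We make the following choices, in this order.

1. Take $E$ and $x_0$ as in 3.1.2.
2. Take a cover $E'\to E$ as in 2.2.3.
3. Take an affine open neighbourhood $\operatorname{Spec}C$ of the $k$-point $(L_0,x_0)$ of $M_{E'}$. Let $(L_C,x_C)$ be the universal pair, so that $L_C$ is a deformation over $C$.
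4. Apply 3.1.2 to $L_C$, to get $v_0,\dots,v_r\in\mathrm{Hom}(E,L_C^\pm)\subset\mathrm{Hom}(E',L_C^\pm)$.

By 2.1.2(i), the equation
$$x_C=v_0+t_1v_1+\dots+t_rv_r\tag{3}$$
defines a closed subscheme $Z$ of $\operatorname{Spec}C[t_1,\dots,t_r]$. It contains the $k$-point $o=(L_0,x_0,t=0)$, and $L_C$ defines a morphism $Z\to\mathcal P$.

The fibres of this morphism are explicit. Let $L$ be invertible on $\mathcal X_A$, and put $V=\underline{\mathrm{Hom}}(E',L^\pm)$. This is an affine $A$-scheme of finite presentation, by 2.1.2(i) and (L). Let $V^\circ\subset V$ be the open subscheme of markings $x$ such that $(L,x)$ lies in $\operatorname{Spec}C$. Such a pair is a pullback of $(L_C,x_C)$ in a unique way, and we write $v_i(x)$ for the corresponding pullback of $v_i$. Then $Z\times_{\mathcal P}\operatorname{Spec}A$ is the zero scheme of the $A$-morphism
$$\delta_L:V^\circ\times\mathbb A^r\to V,\qquad\delta_L(x,t)=x-v_0(x)-\sum_{i=1}^r t_iv_i(x).$$

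• *An open condition.* Let $z=(L,x,t)$ be a point of $Z$ with values in a field $\kappa$. The differential of $\delta_L$ at $(x,t)$ is a map of finite-dimensional vector spaces
$$D_z:V(\kappa)\oplus\kappa^r\to V(\kappa).$$
It is surjective if and only if its kernel has dimension at most $r$. That kernel is the tangent space of $Z\times_{\mathcal P}\operatorname{Spec}\kappa$ at $(x,t)$.

By 2.1.3, $Z\times_{\mathcal P}Z$ is a scheme of finite type. Let $\Omega$ be the pullback, along the diagonal, of the sheaf of differentials of the second projection. It is a coherent sheaf on $Z$, and $\ker D_z$ is dual to $z^*\Omega$. By semicontinuity, the points where $D_z$ is surjective form an open subscheme $T$ of $Z$.

• *The point $o$ lies in $T$.* Let $h\in\mathrm{Hom}(E',L_0^\pm)$. The pair $(L_0[\varepsilon],x_0+\varepsilon h)$ is classified by a map $g:C\to k[\varepsilon]$, together with an isomorphism of deformations $g^*L_C\simeq L_0[\varepsilon]$. By 3.1.2(ii), $v_0(x_0+\varepsilon h)=x_0+\varepsilon\,a\cdot x_0$ for some $a\in H$. With 3.1.2(i), this gives
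$$D_o(h,s)=h-\Big(a+\sum s_ia_i\Big)\cdot x_0\qquad(s\in k^r).$$
For a suitable $s$ the right-hand side is $h$. So $D_o$ is surjective.

• *Smoothness.* By (L), it suffices to show that $T\times_{\mathcal P}\operatorname{Spec}B$ is smooth over $B$ whenever $B$ is of finite type. This is a scheme of finite type by 2.1.3, so we may test on small extensions.

Let $A\to\bar A$ be a small extension with kernel $I$ and residue field $\kappa$, and let $L$ be invertible on $\mathcal X_A$. Let $(\bar x,\bar t)$ be an $\bar A$-point of $T\times_{\mathcal P}\operatorname{Spec}A$, reducing to $z\in T(\kappa)$. We must lift it to $A$.

By (3), $\bar x=v_0(\bar x)+\sum\bar t_iv_i(\bar x)$. The right-hand side factors through $E$, so **$\bar x$ is an $E$-marking**. By 2.2.3 it lifts to some $x\in V(A)$. Since $V^\circ$ is open and $A$ is local, $x\in V^\circ(A)$. Lift $\bar t$ to any $t\in A^r$. Then $\delta_L(x,t)$ lies in
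$$\ker\big(V(A)\to V(\bar A)\big)=V(\kappa)\otimes_\kappa I .$$
As $\mathfrak m_AI=0$, Taylor's formula gives
$$\delta_L\big((x,t)+\eta\big)=\delta_L(x,t)+(D_z\otimes1)(\eta)\qquad\text{for }\eta\in(V(\kappa)\oplus\kappa^r)\otimes_\kappa I .$$
Since $D_z$ is surjective, we can choose $\eta$ so that this is zero. Then $(x,t)+\eta$ is an $A$-point of $Z\times_{\mathcal P}\operatorname{Spec}A$ lifting $(\bar x,\bar t)$. It lies over $T$ because $T$ is open in $Z$. ∎

### 3.3. Proof of Theorem 1.1

The assertions are local on $S$ and stable under base change. By (L) we may assume that $S=\operatorname{Spec}\Lambda$ with $\Lambda$ of finite type over $\mathbb Z$. The assertion on the diagonal is then 2.1.3.

Let $k$ be a finite field over $\Lambda$ and let $L_0\in\mathcal P(k)$. The image of $\Lambda$ in $k$ is a field, over which $k$ is generated by one separable element. Lift its minimal polynomial to a monic $f\in\Lambda[u]$. The algebra $\Lambda'=(\Lambda[u]/(f))[1/f']$ is étale over $\Lambda$ and has $k$ as a quotient. Proposition 3.2.1, applied over $\Lambda'$, gives a smooth morphism
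$$T\to\mathcal P\otimes_\Lambda\Lambda'\to\mathcal P$$
sending a $k$-point to $L_0$.

Let $U$ be the disjoint union of these schemes $T$ over the isomorphism classes of pairs $(k,L_0)$. It is locally of finite type over $\Lambda$ and smooth over $\mathcal P$. For any $\operatorname{Spec}B\to\mathcal P$ with $B$ of finite type, the image of $U\times_{\mathcal P}\operatorname{Spec}B$ in $\operatorname{Spec}B$ is open and contains every closed point. It is therefore all of $\operatorname{Spec}B$. By (L), $U\to\mathcal P$ is surjective, so it is a smooth presentation. ∎

**Remark 3.3.1.** The theorem fails without finite presentation. Let $A$ be the ring of eventually constant sequences in a field $K$, and $J$ the ideal of eventually zero sequences. Then $\mathcal X=\operatorname{Spec}A/J$ is proper and flat over $A$. For $G=\underline{\mathrm{Aut}}(\mathcal O_{\mathcal X})$ and an $A$-module $N$, the kernel of $G(A\oplus N)\to G(A)$ is $N/JN$. If $G$ were an algebraic space, this functor would be $\mathrm{Hom}_A(e^*\Omega_{G/A},N)$, where $e$ is the unit section, and it would commute with products. But it vanishes on each coordinate quotient $K$ of $A$, and not on the product of these quotients.

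## Appendix A. Cohomology and base change

The following is a special case of [Ha14, Theorem B]. We include Hall's argument.

**Proposition A.1.** *Let $B$ be of finite type, $E$ coherent on $\mathcal X$, and $F$ coherent on $\mathcal X_B$ and flat over $B$. There is a complex $Q$ of finitely generated free $B$-modules, in degrees $\le0$, such that*
$$\mathrm{Ext}^i(E,F\otimes_BN)\simeq H^i\mathrm{Hom}_B(Q,N),$$
*naturally in the finitely generated $B$-module $N$.*

*Proof.* For $N\in D^+(B)$ put
$$\Phi(N)=R\mathrm{Hom}_{\mathcal O_{\mathcal X}\otimes B}(E\otimes^{\mathbf L}_\Lambda B,\ F\otimes_BN)\in D^+(B).$$
By adjunction, $H^i\Phi(N)=\mathrm{Ext}^i(E,F\otimes_BN)$. If $N$ is a finitely generated module, a local free resolution of $E$ shows that the sheaves $\mathcal Ext^q(E,F\otimes_BN)$ are coherent on $\mathcal X_B$. By (F) and the local-to-global spectral sequence, $\Phi$ sends $D^b_{\rm coh}(B)$ into $D^+_{\rm coh}(B)$.

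Being of finite type over $\mathbb Z$, the ring $B$ has a dualizing complex $\omega$, which we take to be bounded. The functor $\mathbb D=R\mathrm{Hom}_B(-,\omega)$ is an involutive anti-equivalence of $D_{\rm coh}(B)$ that exchanges $D^+_{\rm coh}$ and $D^-_{\rm coh}$ [RD, V.2 and V.10].

Let $N$ be finitely generated, and represent $\mathbb DN$ by a bounded above complex $K$ of finitely generated free modules. Then $F\otimes_B\mathrm{Hom}_B(K,\omega)=\mathrm{Hom}_B(K,F\otimes_B\omega)$ term by term. We obtain natural isomorphisms
$$\Phi(N)\simeq\Phi(\mathbb DK)\simeq R\mathrm{Hom}_B(K,\Phi(\omega))\simeq R\mathrm{Hom}_B(\mathbb D\Phi(\omega),N).$$

Put $Q=\mathbb D\Phi(\omega)\in D^-_{\rm coh}(B)$. If its top nonzero cohomology module $N$ were in degree $n>0$, then $\mathrm{Ext}^{-n}(E,F\otimes_BN)$ would be nonzero, which is impossible. So $Q$ is represented by finitely generated free modules in degrees $\le0$. ∎
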